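# An averaging proof of the convergence of the SU(2) Yang–Mills–Higgs energy to codimension-three area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parise, Pigati and Stern proved that, in the large mass limit, the charge forms of SU(2) Yang–Mills–Higgs pairs of bounded energy converge to an integral cycle of codimension three. We give a short proof that uses no Coulomb gauge, no regularisation of the Higgs field, no Sobolev embedding and no slicing. It rests on an elementary estimate, obtained by perturbing the Higgs field at random. We also simplify the construction of recovery sequences, and so reprove the whole Γ-convergence theorem.

## 1. Introduction

Let $M$ be a compact oriented Riemannian manifold of dimension $n\ge3$, possibly with boundary. As in [PPS], identify $\mathfrak{su}(2)$ with the imaginary quaternions, that is, with Euclidean $\mathbb R^3$ and the bracket $[a,b]=2a\times b$.

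A *pair* $(\Phi,A)$ consists of a smooth $\mathbb R^3$-valued function and a smooth $\mathbb R^3$-valued 1-form. Put $\nabla=d+[A,\cdot\,]$ and $F=dA+\frac12[A\wedge A]$, and define
$$e_\varepsilon=\varepsilon^{-1}|\nabla\Phi|^2+\varepsilon|F|^2,\qquad E_\varepsilon=\int_Me_\varepsilon,\qquad Z=2\sum_{c=1}^3(\nabla\Phi)^c\wedge F^c .$$
By the Bianchi identity,
$$Z=d\beta,\qquad\text{where }\beta=2\langle\Phi,F\rangle .$$

We regard $Z$ as the $(n-3)$-current $\zeta\mapsto\int Z\wedge\zeta$. Forms carry the Euclidean norm, and $|T|$ and $\mathbb M(T)$ denote the corresponding weight measure and mass of a current. An *integral cycle* in an open set is an integer rectifiable current of finite mass with no boundary in that set.

The main theorem of [PPS] is the following.

**Theorem A** ([PPS, Theorem 1.2]). *Let $\varepsilon_j\to0$, and let $(\Phi_j,A_j)$ be pairs with*
$$\liminf_{j\to\infty} E_{\varepsilon_j}(\Phi_j,A_j)<\infty,\qquad \int_M(1-|\Phi_j|)^2=o(\varepsilon_j).$$
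*Along a subsequence, $Z(\Phi_j,A_j)\rightharpoonup4\pi T$ as currents and $e_{\varepsilon_j}(\Phi_j,A_j)\,d\mathrm{vol}\rightharpoonup\mu$ in $C^0(M)^*$. The current $T$ restricts to an integral cycle in the interior of $M$, and*
$$4\pi|T|\le\mu,\qquad 4\pi\,\mathbb M(T)\le\liminf_{j\to\infty}E_{\varepsilon_j}(\Phi_j,A_j).$$

Its converse completes the Γ-convergence statement.

**Theorem B** ([PPS, Theorem 1.4]). *Let $T$ be an integral $(n-3)$-current in $M$ with $\operatorname{spt}\partial T\subset\partial M$ and $[T]=0$ in $H_{n-3}(M,\partial M;\mathbb Z)$. There are pairs $(\Phi_\varepsilon,A_\varepsilon)$ with $|\Phi_\varepsilon|\le1$ such that, as $\varepsilon\to0$,*
$$Z(\Phi_\varepsilon,A_\varepsilon)\rightharpoonup4\pi T,\qquad E_\varepsilon(\Phi_\varepsilon,A_\varepsilon)\to4\pi\,\mathbb M(T),\qquad\int_M(1-|\Phi_\varepsilon|)^2=o(\varepsilon^2).$$

In [PPS] the last bound is $C\,\mathbb M(T)\varepsilon^2$. That follows from the version above: take $A=0$ and a constant unit $\Phi$ when $T=0$ or $\varepsilon$ is not small.

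### Previous proofs

The difficulty in Theorem A is the integrality of $T$. To my knowledge, the only earlier proof for arbitrary pairs is the one in [PPS]. Li [Li] independently obtained an integral limit for $G_2$ and Calabi–Yau monopoles, using the monopole equations. Fadel and Oliveira [FO], building on [PPS], extended Theorem A to other bundles and to $SO(3)$.

The proof in [PPS] has five stages.

1. Reduce to $n=3$ by slicing and the rectifiable slices theorem (see [Wh]).
2. Apply Uhlenbeck's Coulomb gauge theorem [U2] on cubes of size comparable to $\varepsilon$.
3. Mollify $\Phi$ repeatedly in overlapping gauges, estimating the transition functions, to get a Hölder bound on $|\Phi|$.
4. Combine this with Sobolev embedding to keep $|\Phi|$ away from zero on the 2-skeleton of a grid.
5. Compare the charge in each cube with a degree.

### What is new

We keep the idea of stage 5, carry it out directly in dimension $n$, and replace the other stages by one estimate.

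Call a 2-form $\omega\in L^1(U)$, with $U\subset\mathbb R^n$ open, *quantised* if for every closed axis-parallel 3-cube $Q$,
$$\int_{\partial(Q+a)}\omega\in4\pi\mathbb Z\qquad\text{for almost every }a\in\mathbb R^n\text{ with }Q+a\subset U.$$

**Proposition 1.** *Let $U\Subset V\subset\mathbb R^n$ be open, and let $0<2\sqrt n\,r<\operatorname{dist}(U,\partial V)$. For every pair on $V$ there is a quantised form $\omega$ on $U$ such that*
$$\int_U|\beta-\omega|\le C(n)\int_V\Big(|\nabla\Phi|^2+r^2|F|^2+\frac{(1-|\Phi|)^2}{r^2}\Big).\tag{1}$$

No smallness is assumed. Under the hypotheses of Theorem A, the right side tends to zero when $r$ is slightly smaller than $\sqrt\varepsilon$.

Sections 2–4 contain the complete proof of Theorem A. The only substantial result they quote is the Federer–Fleming closure theorem: *a weak limit of integral cycles of uniformly bounded mass in an open subset of $\mathbb R^n$ is an integral cycle* ([FF]; [Si, Theorem 27.3]).

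Section 5 proves Theorem B and is not needed for Theorem A. In [PPS], monopoles are glued with cutoffs to a singular connection built from an adaptation of [ABO1]. We instead pull back a single monopole by a smooth map, so there are no gluing errors in the curvature to estimate.

### Borrowed ideas

Identity (2) below goes back to 't Hooft [tH] and Arafune–Freund–Goebel [AFG], and its use in this problem is from [PPS]. Radial gauges are classical (see [U1]), and we average over their centre as in the proof of Poincaré's inequality (compare [IL]). Averaging over the centre of a radial projection is the device of Federer–Fleming [FF] and Hardt–Kinderlehrer–Lin [HKL]. Translated grids and dual cells are used as in [FF] and [ABO2].

## 2. Proof of Proposition 1

In this section $C$ depends only on $n$.

### The 't Hooft form

For a smooth map $\psi$ into $S^2\subset\mathbb R^3$, define
$$\omega_\psi(X,Y)=2\langle\psi,F(X,Y)\rangle-\langle\psi,\nabla_X\psi\times\nabla_Y\psi\rangle .$$
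Then
$$\omega_\psi=2\,d\langle\psi,A\rangle-\psi^*\mathrm{vol}_{S^2}.\tag{2}$$
To check this, put $b=2A$, so that $\nabla_i\psi=\partial_i\psi+b_i\times\psi$, and subtract the identities
$$\begin{aligned}
2\langle\psi,F_{ik}\rangle&=\langle\psi,\partial_ib_k-\partial_kb_i\rangle+\langle\psi,b_i\times b_k\rangle,\\
\langle\psi,\nabla_i\psi\times\nabla_k\psi\rangle&=\langle\psi,\partial_i\psi\times\partial_k\psi\rangle-\langle\partial_i\psi,b_k\rangle+\langle\partial_k\psi,b_i\rangle+\langle\psi,b_i\times b_k\rangle .
\end{aligned}$$
Consequently, whenever $\psi$ is defined near the boundary of a 3-cube $Q$,
$$\int_{\partial Q}\omega_\psi=-4\pi\deg(\psi|_{\partial Q})\in4\pi\mathbb Z.\tag{3}$$

We would like to take $\psi=\Phi/|\Phi|$, but we have no bound on $\int|\nabla\Phi|^2/|\Phi|^2$. We therefore add to $\Phi$, where it is small, a random vector that is nearly parallel. The next lemma supplies such vectors.

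### Nearly parallel frames

For a smooth map $g$ into $SO(3)$, write $|\nabla g|=\max_{|y|\le1}|\nabla(gy)|$, where $y\in\mathbb R^3$ is constant.

**Lemma 2.** *On any closed $n$-cube $B\subset V$ of side $2r$, there is a smooth $g:B\to SO(3)$ with*
$$\int_B|\nabla g|^2\le Cr^2\int_B|F|^2.$$

*Proof.* For $p,x\in B$, let $g_p(x)$ be parallel transport along the segment $\gamma(t)=(1-t)p+tx$, $0\le t\le 1$. The section $s=g_py$ is parallel along rays from $p$. Varying $x$ in a direction $v$ and commuting covariant derivatives gives
$$\frac D{dt}\Big(t\,(\nabla_vs)(\gamma(t))\Big)=t\,[F(x-p,v),s](\gamma(t)).$$
Integrating in $t$ and using Cauchy–Schwarz,
$$|\nabla g_p|^2(x)\le Cr^2\int_0^1|F|^2\big((1-t)p+tx\big)\,dt .$$
For each $t$, the integral of $|F|^2((1-t)p+tx)$ over $(p,x)\in B\times B$ is at most $2^n|B|\int_B|F|^2$. To see this, change variables in $x$ if $t\ge\frac12$, and in $p$ otherwise. So the asserted bound holds for $g_p$ on average over $p$, and hence for some $p$. ∎

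### The random perturbation

Let $B_i\subset V$ be the closed cubes of side $2r$ that are centred at points of $r\mathbb Z^n$ and meet $U$. Their interiors overlap at most $2^n$ times. Let $g_i$ be the frames given by Lemma 2. Choose smooth $\chi_i\ge0$, supported in the interior of $B_i$, with $\sum\chi_i=1$ on $U$ and $|d\chi_i|\le C/r$.

Fix a smooth function $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Put $\theta=\eta(|\Phi|)$. Since $|d|\Phi||\le|\nabla\Phi|$,
$$|d\theta|\le C|\nabla\Phi|,\qquad\theta\le4\,\big|1-|\Phi|\big|.$$

Let the $y_i$ be independent and uniformly distributed in the ball $\{|y|\le\frac14\}\subset\mathbb R^3$. On $U$, set
$$\Psi=\Phi+\theta\sum_i\chi_i\,g_iy_i .$$
For every choice of the $y_i$, this map is smooth and satisfies
$$|\Psi-\Phi|\le\frac\theta4\le\big|1-|\Phi|\big|,\qquad|\nabla\Psi|\le CG,\tag{4}$$
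where
$$G=|\nabla\Phi|+\frac{\big|1-|\Phi|\big|}r+\sum_i\chi_i|\nabla g_i| .$$
The function $G$ does not depend on the $y_i$. By Lemma 2, $\int_UG^2$ is bounded by the right side of (1).

We claim that
$$\mathbb E\,|\Psi(x)|^{-2}\le C\qquad\text{for every }x\in U.\tag{5}$$
If $|\Phi(x)|\ge\frac12$, then $|\Psi(x)|\ge\frac14$. Otherwise $\theta(x)=1$. Pick $i$ with $\chi_i(x)\ge2^{-n}$, and fix all the variables except $y_i$. Then $|\Psi(x)|=\chi_i(x)|y_i-c|$ for some fixed $c\in\mathbb R^3$. Since $|y|^{-2}$ is locally integrable in $\mathbb R^3$, the integral $\int_{|y|\le1/4}|y-c|^{-2}dy$ is bounded uniformly in $c$. This proves (5).

By (5) and Fubini's theorem, $\int_U|\Psi|^{-2}$ is almost surely finite, and we can fix the $y_i$ so that
$$\int_U|\Psi|^{-2}<\infty,\qquad\int_UG^2|\Psi|^{-2}\le C\int_UG^2.\tag{6}$$
Off the null set $\{\Psi=0\}$, put $\psi=\Psi/|\Psi|$ and $\omega=\omega_\psi$.

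*The form $\omega$ satisfies (1).* By (4), we have $|\nabla\psi|\le CG/|\Psi|$ and
$$|\psi-\Phi|\le\big|1-|\Psi|\big|+|\Psi-\Phi|\le3\big|1-|\Phi|\big|.$$
Hence
$$|\beta-\omega|\le6\big|1-|\Phi|\big|\,|F|+CG^2|\Psi|^{-2}.$$
Now (1) follows from Young's inequality and (6).

*The form $\omega$ is quantised.* Fix a 3-cube $Q$. By (6) and Fubini's theorem, $|\Psi|^{-2}$ is integrable on $\partial(Q+a)$ for almost every $a$ with $Q+a\subset U$. For such $a$, the map $\Psi$ has no zero on $\partial(Q+a)$. Indeed, near a zero $x_0$ we would have $|\Psi(x)|=O(|x-x_0|)$, and $|x-x_0|^{-2}$ is not integrable on a square containing $x_0$. So (3) applies. ∎

## 3. From quantised forms to integral cycles

**Lemma 3.** *Let $U\subset\mathbb R^n$ be bounded and open. Let $\beta_j$ be smooth 2-forms such that $Z_j=d\beta_j$ is bounded in $L^1(U)$ and $Z_j\rightharpoonup4\pi T$. If there are quantised forms $\omega_j$ with $\|\beta_j-\omega_j\|_{L^1(U)}\to0$, then $T$ is an integral cycle in $U$.*

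*Proof.* Put $m=n-3$ and fix an open set $W\Subset U$. Choose $\ell_j\to0$ with $\|\beta_j-\omega_j\|_{L^1}=o(\ell_j)$. We take $j$ large and drop it from the notation. Constants are independent of $j$.

Consider the cubical grid with vertices $a+\ell\mathbb Z^n$, where $a$ is uniformly distributed in $[0,\ell)^n$. Sums over cells run over the closed cells contained in $U$. For any function $h\ge0$, Fubini's theorem gives
$$\mathbb E\Big[\ell^{n-k}\sum_{k\text{-cells }\sigma}\int_\sigma h\,d\mathcal H^k\Big]\le\binom nk\int_Uh.\tag{7}$$

The dual $\sigma^*$ of an oriented $k$-cell $\sigma$ is the orthogonal $(n-k)$-cube with the same centre and side, oriented so that $\sigma\times\sigma^*$ is positive. Define the $m$-currents
$$P_a=\sum_{3\text{-cells }Q}\Big(\int_{\partial Q}\omega\Big)[Q^*],\qquad S_a=\sum_{3\text{-cells }Q}\Big(\int_QZ\Big)[Q^*].$$

**Step 1: $P_a/4\pi$ is an integral cycle in $W$ for almost every $a$.** Its coefficients are integers because $\omega$ is quantised. If the dual of a 4-cell $D$ meets $W$, then $D\subset U$, and the coefficient of $D^*$ in $\partial P_a$ is $\pm\int_{\partial\partial D}\omega=0$.

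**Step 2: mass bounds.** Since $\int_QZ=\int_{\partial Q}\beta$, applying (7) with $k=3$ and $k=2$ gives
$$\mathbb E\,\mathbb M(S_a)\le C\|Z\|_{L^1}\le C,\qquad\mathbb E\,\mathbb M(P_a-S_a)\le C\ell^{-1}\|\beta-\omega\|_{L^1}\to0.\tag{8}$$

**Step 3: $S_a$ is weakly close to $Z$.** Let $\zeta=f\,dx_{i_1}\wedge\dots\wedge dx_{i_m}$, with $f\in C_c^\infty(W)$ and $\|f\|_{C^1}\le1$. We claim that
$$\mathbb E\,|\langle S_a-Z,\zeta\rangle|\le C\ell.\tag{9}$$
Relabel the coordinates as $(z,y)\in\mathbb R^3\times\mathbb R^m$, so that $\zeta=f\,dy$, and write $a=(a',a'')$ accordingly. Put
$$u(y)=\int_{\mathbb R^3\times\{y\}}fZ,\qquad\text{so that}\quad\langle Z,\zeta\rangle=\int_{\mathbb R^m}u .$$
Since $dZ=0$, Cartan's formula and Stokes' theorem give
$$\partial_{y_k}u=\int_{\mathbb R^3\times\{y\}}\iota_{\partial_{y_k}}(df\wedge Z).$$
Thus $\|du\|_{L^1}\le C$.

Only cubes $Q$ parallel to $\mathbb R^3\times\{0\}$ contribute to $\langle S_a,\zeta\rangle$, and $f$ oscillates by at most $C\ell$ on $Q\cup Q^*$. By (7), therefore,
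$$\mathbb E\,\Big|\langle S_a,\zeta\rangle-\ell^m\sum_{y\in a''+\ell\mathbb Z^m}u(y)\Big|\le C\ell .$$
The sum is a Riemann sum for $\int u$, exact if $m=0$. Comparing the two cell by cell,
$$\mathbb E\,\Big|\ell^m\sum_{y\in a''+\ell\mathbb Z^m}u(y)-\int u\Big|\le\sup_{v\in[0,\ell]^m}\|u-u(\cdot+v)\|_{L^1}\le C\ell\,\|du\|_{L^1}.$$
This proves (9).

**Step 4: conclusion.** Take a sequence of forms $\zeta_k$ as in Step 3 whose span is uniformly dense among test forms on $W$. By (8) and (9),
$$\mathbb E\,\mathbb M(P_a)\le C,\qquad\mathbb E\sum_k2^{-k}|\langle P_a-Z,\zeta_k\rangle|\to0.$$
By Markov's inequality, for each $j$ we can choose $a$ so that Step 1 applies and both random quantities are at most three times their means. The resulting integral cycles $P_a/4\pi$ have bounded mass and converge to $T$ in $W$. By the closure theorem, $T$ is an integral cycle in $W$. Since $W$ was arbitrary and $T$ has finite mass, the lemma follows. ∎

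## 4. Proof of Theorem A

For a real 1-form $\alpha$ and any real form $\gamma$, one has $|\alpha\wedge\gamma|\le|\alpha||\gamma|$. Hence
$$|Z|\le2\sum_c|(\nabla\Phi)^c|\,|F^c|\le2|\nabla\Phi||F|\le e_\varepsilon.\tag{10}$$

Pass to a subsequence along which the energies converge to their lower limit. By (10) and weak compactness of measures, along a further subsequence $Z_j\rightharpoonup4\pi T$ and $e_{\varepsilon_j}d\mathrm{vol}\rightharpoonup\mu$. Moreover, $4\pi\langle T,\zeta\rangle\le\int|\zeta|\,d\mu$ for every continuous form $\zeta$ on $M$. This gives $4\pi|T|\le\mu$ and the mass bound.

Being an integral cycle is a local property, invariant under diffeomorphisms. So we may work in coordinate balls $U\Subset V$ in the interior of $M$, on which the metric is comparable to the Euclidean one. By hypothesis we can choose $r_j>0$ with
$$r_j^2=o(\varepsilon_j),\qquad\int_M(1-|\Phi_j|)^2=o(r_j^2).$$
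Proposition 1 gives quantised forms $\omega_j$ with
$$\int_U|\beta_j-\omega_j|\le C\Big(\varepsilon_j+\frac{r_j^2}{\varepsilon_j}+\frac1{r_j^2}\int_M(1-|\Phi_j|)^2\Big)\longrightarrow0 .$$
By Lemma 3, $T$ is an integral cycle in $U$. ∎

**Remark.** The proof is local, so it applies unchanged to arbitrary $SU(2)$- or $SO(3)$-bundles, which may depend on $j$. It also shows that the limit is an integral cycle in the interior under the weaker hypotheses
$$\sup_j\|Z_j\|_{L^1}<\infty,\qquad\|\nabla\Phi_j\|_{L^2}\to0,\qquad\big\|1-|\Phi_j|\big\|_{L^2}\big(1+\|F_j\|_{L^2}\big)\to0 .$$
For this, choose $\|1-|\Phi_j|\|_{L^2}\ll r_j\ll(1+\|F_j\|_{L^2})^{-1}$.

## 5. Proof of Theorem B

Call a current *recoverable* if it satisfies the conclusion of Theorem B. Say that $T_k\to T$ *strictly* if $T_k\rightharpoonup T$ and $\mathbb M(T_k)\to\mathbb M(T)$. By a diagonal argument, strict limits of recoverable currents are recoverable. By (10) and lower semicontinuity of mass, we only ever need upper bounds on energies and masses.

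In Steps 1–3 we work on a closed oriented Riemannian $n$-manifold $N$. All chains have integer coefficients.

### Step 1. Regular zero sets are recoverable

The Prasad–Sommerfield monopole [JT, §IV.1] is the smooth pair on $\mathbb R^3$ given, in our normalisation and with $\rho=|x|$, by
$$\Phi_0=-\Big(\coth2\rho-\frac1{2\rho}\Big)\frac x\rho,\qquad A_0=\Big(\frac1{\rho\sinh2\rho}-\frac1{2\rho^2}\Big)\,x\times dx .$$
It satisfies $*F=\nabla\Phi_0$, so $Z(\Phi_0,A_0)=e\,dx$, where $e=e_1(\Phi_0,A_0)$. Moreover,
$$\int_{\mathbb R^3}e=4\pi,\qquad e\le C(1+\rho)^{-4},\qquad0\le1-|\Phi_0|\le\frac1{2\rho}.$$

Let $u:N\to\mathbb R^3$ be smooth, with $0$ as a regular value. Orient $\Sigma=u^{-1}(0)$ so that $du^1\wedge du^2\wedge du^3$, followed by the orientation of $\Sigma$, is positive. Replace $u$ by $(du\,du^{\mathsf T}+|u|^2I)^{-1/2}u$. This preserves the oriented zero set and makes $du^1,du^2,du^3$ orthonormal along it.

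Now define
$$(\Phi_\varepsilon,A_\varepsilon)=(u/\varepsilon)^*(\Phi_0,A_0),\qquad\nu_\varepsilon=\varepsilon^{-3}e(u/\varepsilon).$$
Covariant derivatives and curvature commute with pullback. So, with $\|du\|$ the operator norm,
$$Z(\Phi_\varepsilon,A_\varepsilon)=\nu_\varepsilon\,du^1\wedge du^2\wedge du^3,\qquad e_\varepsilon(\Phi_\varepsilon,A_\varepsilon)\le\max(1,\|du\|)^4\,\nu_\varepsilon .$$
Outside any fixed neighbourhood of $\Sigma$ we have $\nu_\varepsilon=O(\varepsilon)$. The coarea formula near $\Sigma$ then gives $\nu_\varepsilon\,d\mathrm{vol}\rightharpoonup4\pi\,\mathcal H^{n-3}\llcorner\Sigma$. Since $\|du\|=1$ on $\Sigma$,
$$Z(\Phi_\varepsilon,A_\varepsilon)\rightharpoonup4\pi[\Sigma],\qquad\limsup_{\varepsilon\to0} E_\varepsilon\le4\pi\mathcal H^{n-3}(\Sigma).$$

Finally, $\varepsilon^{-2}\int(1-|\Phi_\varepsilon|)^2\le\int|u|^{-2}$, which is finite because $\Sigma$ has codimension three. Replacing $u$ by $(1+k|u|^2)u$ does not change $\Sigma$ or $du$ along $\Sigma$, and makes this integral tend to zero as $k\to\infty$. A diagonal argument shows that $[\Sigma]$ is recoverable.

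### Step 2. Simplicial boundaries are strict limits of regular zero sets

Let $P=\sum p_\tau\tau=\partial\big(\sum q_\sigma\sigma\big)$ be an $(n-3)$-dimensional boundary in a smooth triangulation of $N$. Orient the simplices $\tau$ so that $p_\tau\ge0$. Constants in this step may depend on these data.

Write $(x_v)$ for the barycentric coordinates, indexed by the vertices. The dual cell of a simplex $\tau$ is
$$\tau^*=\{x:\ x_v=\max_{v'}x_{v'}\text{ for every vertex }v\text{ of }\tau\},$$
oriented so that $\tau^*\times\tau$ is positive.

For each $(n-3)$-simplex $\tau$, fix an $n$-simplex $\Delta\supset\tau$, with remaining vertices $v_1,v_2,v_3$. The ratios $t_i=x_{v_i}/\max_vx_v$ identify $\tau^*\cap\Delta$ with $[0,1]^3$. Choose $p_\tau$ disjoint closed balls in the interior of this cube.

*A map with the right zeros on the dual cells.* Define $w$ as follows.

- Send the dual 1-skeleton to one point of $S^2$.
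- Send each dual 2-cell $\sigma^*$ to $S^2$ with degree $\pm q_\sigma$. Duality exchanges boundary and coboundary, so for the right overall sign, $w|_{\partial\tau^*}$ has degree $p_\tau$.
- Send each chosen ball onto the closed unit ball, affinely in $t$ and preserving the orientation of $\tau^*$.
- Send the rest of $\tau^*$ to $S^2$.

The last item is possible by Hopf's extension theorem [GP, Ch. 3, §6]: a map of total degree zero from the boundary of a compact connected oriented 3-manifold to $S^2$ extends over the manifold. Take all these maps Lipschitz, and extend $w$ to a Lipschitz map $N\to\mathbb R^3$.

*Straightening the fibres.* For small $\delta>0$, define $\phi:N\to N$ and $f:N\to\mathbb R^3$ by
$$\phi(x)_v=\frac{\min(x_v,\delta)}{\sum_{v'}\min(x_{v'},\delta)},\qquad f=w\circ\phi .$$
Then $\operatorname{Lip}f\le C/\delta$. Let $J$ be the open set where fewer than $n-2$ coordinates are at least $2\delta$. In each $n$-simplex, a point of $J$ has at least four coordinates below $2\delta$. Hence $\operatorname{vol}J\le C\delta^4$.

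If $x\notin J$, then $x_v\ge2\delta$ at all vertices of some $(n-3)$-simplex $\tau$, so $\phi(x)\in\tau^*$. If also $|f(x)|<1$, then $\phi(x)$ lies inside a chosen ball and has coordinates $t_i=x_{v_i}/\delta$. In particular, $f$ is smooth near $x$.

Thus, for $|y|<1$, the set $f^{-1}(y)\setminus J$ consists of $p_\tau$ simplices for each $\tau$. Each has the form
$$\{x\in\Delta:\ x_{v_i}=\delta t_i\ (i=1,2,3),\quad x_v\ge2\delta\ (v\in\tau)\}$$
for a fixed $t\in(0,1)^3$. These simplices are parallel to $\tau$ and have its orientation. They converge strictly to $\tau$ as $\delta\to0$, uniformly in $y$.

*Smoothing.* Choose a smooth $\tilde f$ that equals $f$ near the compact set $\{|f|\le\frac12\}\setminus J$ and satisfies $|\tilde f-f|<\frac14$ and $|d\tilde f|\le C/\delta$. For $|y|<\frac14$, the fibres of $f$ and $\tilde f$ agree outside $J$. By the coarea formula,
$$\int_{|y|<1/4}\mathcal H^{n-3}\big(\tilde f^{-1}(y)\cap J\big)\,dy\le C\delta^{-3}\operatorname{vol}J\le C\delta .$$
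By Sard's theorem, some regular value $y$ with $|y|<\frac14$ has $\mathcal H^{n-3}(\tilde f^{-1}(y)\cap J)\le C\delta$. The zero sets of $u=\tilde f-y$ therefore converge strictly to $P$ as $\delta\to0$.

### Step 3. Integral boundaries are strict limits of simplicial boundaries

This is standard polyhedral approximation, also used in [PPS]. For completeness we deduce it from two Euclidean facts about compactly supported currents. In both, the new currents can be supported in any given neighbourhood of the original support.

**(P)** [Fe, 4.2.22] Given $\kappa>0$, an integer rectifiable current $S$ can be written as $P_0+X+\partial Y$. Here $P_0$ is polyhedral, $X$ and $Y$ are integer rectifiable, $\mathbb M(P_0)\le\mathbb M(S)+\kappa$, and $\mathbb M(X)+\mathbb M(Y)\le\kappa$.

**(D)** [Fe, 4.2.9] An integral current $X$ with polyhedral boundary can be written as $X'+\partial Y'$. Here $X'$ is polyhedral, $Y'$ is integral, and $\mathbb M(X')\le C\,\mathbb M(X)$.

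Use a smooth triangulation to identify $N$ with a polyhedron in a Euclidean space. Then (D) holds in $N$, by composing with a piecewise linear retraction of a neighbourhood onto $N$.

Fact (P) also holds in $N$, for the Riemannian mass. Indeed, up to an error of small mass, $S$ splits into finitely many disjoint pieces, each supported in a small ball of an open simplex on which the metric is nearly constant. Apply (P) to each piece.

Now let $S$ be the boundary of an integral current in $N$, and decompose it by (P). Then $\partial X=-\partial P_0$, so (D) applies to $X$. The polyhedral chain
$$P=P_0+X'=S-\partial(Y+Y')$$
has mass at most $\mathbb M(S)+C\kappa$, and $P-S=X'-X-\partial Y\rightharpoonup0$ as $\kappa\to0$. It bounds an integral current, so by (D) it bounds a polyhedral chain. That chain is simplicial in a subdivision.

By Steps 1–3, every $(n-3)$-dimensional integral boundary in $N$ is recoverable. This proves Theorem B when $\partial M=\emptyset$.

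### Step 4. Manifolds with boundary

By hypothesis $T=\partial R+Q$, with $R,Q$ integral and $\operatorname{spt}Q\subset\partial M$. Let $N\supset M$ be the double of $M$, with any smooth extension of the metric. Let $H(t,x)=H_t(x)$ be the flow of a vector field on $N$ that points out of $M$ along $\partial M$. The integral boundary
$$S=\partial\big(R-H_\#([0,1]\times Q)\big)=T-(H_1)_\#Q+H_\#([0,1]\times\partial Q)$$
satisfies $S\llcorner M=T$.

Put $S_t=(H_{-t})_\#S$. As $t\downarrow0$, the sets $H_t(M)$ decrease to $M$, so $S_t\llcorner M\to T$ strictly. The hypersurfaces $H_t(\partial M)$ are disjoint, so $|S_t|(\partial M)=0$ for all but countably many $t$.

For such $t$, take a recovery family for $S_t$ on $N$. By (10), any limit of its energy measures dominates $4\pi|S_t|$. It has the same total mass, so it equals $4\pi|S_t|$. Thus neither the energy nor $|Z|$ concentrates on $\partial M$, and the restriction of the family to $M$ recovers $S_t\llcorner M$. Letting $t\downarrow0$ shows that $T$ is recoverable. ∎
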